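# Large deviations and the hole probability for Gaussian power series with stationary coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact exponential rates of both tails of the number of zeros of $\sum\xi_kz^k$ in $|z|<r$, as $r\to1$, for every nondeterministic stationary complex Gaussian sequence $(\xi_k)$. When the logarithm of the spectral density is square integrable, we also find the exact exponent of the hole probability. The upper tail is universal. The lower tail has a phase transition: it agrees with the independent case down to an explicit threshold and is exponentially larger below it. The threshold depends only on the Helson–Szegő angle between the past and the future of the sequence.

## 1. Introduction

Let $(\xi_k)_{k\in\mathbb Z}$ be a centered, stationary, circularly symmetric complex Gaussian sequence, with
$$\mathbb E\,\xi_j\bar\xi_k=\int_{\mathbb T}\zeta^{k-j}\,d\mu(\zeta),\qquad \mu=w\,m+\mu_s .$$
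Here $m$ is normalized Lebesgue measure on the unit circle and $\mu_s$ is singular. We assume throughout that the sequence is *nondeterministic*, that is, $\log w\in L^1(m)$. We study
$$f(z)=\sum_{k\ge0}\xi_kz^k,\qquad z\in\mathbb D .$$
Write $r^2=e^{-\varepsilon}$, so that $\varepsilon\sim1-r^2$, and let $N_\varepsilon(f)$ be the number of zeros in $r\mathbb D$. Unspecified limits are taken as $\varepsilon\to0$.

### Previous results

Let $F$ denote the series with independent standard coefficients. Peres and Virág [PV] proved that its zeros are determinantal and that
$$\mathbb E\,t^{N_\varepsilon(F)}=\prod_{k\ge1}\phi_t(k\varepsilon),\qquad \phi_t(\lambda)=1+(t-1)e^{-\lambda}.\tag{1}$$
So $\varepsilon N_\varepsilon(F)$ has large deviation rate
$$R_{\rm iid}(y)=\sup_{t>0}\{y\log t+\mathrm{Li}_2(1-t)\},$$
and the hole probability is $\exp(-(\pi^2/6+o(1))/\varepsilon)$. Fenzl and Lambert [FL] obtained precise deviations; see also [AFH].

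These results rest on the determinantal structure. Abreu [Ab] showed that $F$ is essentially the only Gaussian analytic function that has it. Without that structure, Buckley, Nishry, Peled and Sodin [BNPS, Theorem 2] treated independent coefficients with variances $\asymp1$. They showed that the hole probability lies between $e^{-C/\varepsilon}$ and $e^{-c/\varepsilon}$.

For dependent stationary coefficients, the known results concern expectations and intensities. Fractional Gaussian noise was studied in [MMNM]. Noda and Shirai [NS] showed that dependence lowers $\mathbb EN_\varepsilon$. For finitely dependent sequences they found a deficit of order $\varepsilon^{-(2k-1)/2k}$, where $2k$ is the largest order of a zero of $w$. Shirai [Sh1, Sh2] found boundary asymptotics of the intensity and integral formulas for the correlation functions. To my knowledge, neither the tail rates nor the hole exponent had been determined for dependent stationary coefficients.

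### New results

For $t,s,x\ge0$ put
$$\ell_t(s)=\int_s^\infty\log\phi_t(\lambda)\,d\lambda=-\mathrm{Li}_2\big((1-t)e^{-s}\big),\qquad 
\psi_t(x)=\min_{s\ge0}\Big\{x-s+s\log\frac sx+\ell_t(s)\Big\},$$
with $\psi_t(0)=\ell_t(0)$. For $y\geq0$ and a measurable function $h$ on $\mathbb T$, put
$$L(y,h)=\sup_{t>0}\Big\{y\log t-\int\psi_t(|h|^2)\,dm\Big\}.$$
Let $L_-(y,h)$ be the same supremum restricted to $0<t\le1$. For $\varphi\in L^2(\mu)$, the Cauchy transform $\mathcal C\varphi(z)=\int\frac{\varphi\,d\mu}{1-z\bar\zeta}$ has boundary values $m$-almost everywhere. Define
$$R_\mu(y)=\inf_{\varphi\in L^2(\mu)}\Big\{\int|\varphi|^2d\mu+L_-\Big(y,\frac{\mathcal C\varphi}{\sqrt w}\Big)\Big\},\qquad 0\le y\le 1 .$$

**Theorem 1.** *Let $(\xi_k)$ be nondeterministic.*

**(a)** *For $y>1$, $\ \varepsilon\log\mathbb P(\varepsilon N_\varepsilon(f)\ge y)\to-R_{\rm iid}(y)$.*

**(b)** *For $0<y<1$, $\ \varepsilon\log\mathbb P(\varepsilon N_\varepsilon(f)\le y)\to-R_\mu(y)<0$.*

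**(c)** *If also $\log w\in L^2(m)$, then*
$$-\varepsilon\log\mathbb P(N_\varepsilon(f)=0)\to R_\mu(0)=\inf_{\varphi}\Big\{\int|\varphi|^2d\mu-\int\psi_0\Big(\frac{|\mathcal C\varphi|^2}{w}\Big)dm\Big\}.$$

*In particular, by (a) and (b), $(1-r^2)N_\varepsilon(f)\to1$ almost surely.*

No mixing or smoothness is assumed, and $\mu_s$ is arbitrary. Nondeterminism cannot simply be dropped, since a periodic sequence gives a rational $f$. The condition in (c) covers all finitely dependent sequences, ARMA sequences and fractional Gaussian noise. It is used only for the lower bound on the probability, and I do not know whether it is needed.

Let $\rho\in[0,1]$ be the maximal correlation between past and future. This is the supremum of $|\mathbb EX\bar Y|$ over unit vectors $X\in\operatorname{span}(\xi_k)_{k\ge0}$ and $Y\in\operatorname{span}(\xi_k)_{k<0}$. Put
$$y_c=\frac{\rho^2\log\rho^2}{\rho^2-1},$$
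extended by continuity to $\rho=0$ and $\rho=1$.

**Theorem 2 (phase transition).**

**(a)** *Let $0\le y<1$. Then $R_\mu(y)=R_{\rm iid}(y)$ if $y\ge y_c$, and $R_\mu(y)<R_{\rm iid}(y)$ if $y<y_c$.*

**(b)** *We have $\frac{\pi^2}6-\mathrm{Li}_2(\rho^2)\le R_\mu(0)\le\frac{\pi^2}6$. The lower bound is attained by the sequence with covariance $\rho^{|j-k|}$, $\rho<1$. The upper bound is attained only by independent coefficients.*

**(c)** *Suppose the sequence is finitely dependent and the largest order of a zero of $w$ is $2k\ge2$. Then $R_\mu(y)\asymp(1-y)^{2k}$ as $y\uparrow1$.*

By [HS, HMW], $\rho<1$ exactly when $\mu_s=0$ and $w$ is a Muckenhoupt $A_2$ weight. So the Peres–Virág rate holds near the mean if and only if the spectral measure is an $A_2$ weight. In (c), the quantity $R_\mu(y)/\varepsilon$ has order one when the deficit $(1-y)/\varepsilon$ has the order found by Noda and Shirai.

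The main step is a new result about $F$ itself. Give $\mathrm{Hol}(\mathbb D)$ the topology of locally uniform convergence. Every large deviation principle (LDP) below has speed $1/\varepsilon$.

**Theorem 3.** *The pair $(\sqrt\varepsilon F,\varepsilon N_\varepsilon(F))$ satisfies the LDP in $\mathrm{Hol}(\mathbb D)\times[0,\infty)$. The rate function is good, and equals $\|h\|_2^2+L(y,h)$ for $h\in H^2$ and $+\infty$ otherwise.*

Sections 3 and 4 prove Theorem 3. Section 5 transfers it to dependent coefficients. Section 6 treats the hole probability through an inequality for deleting zeros. Section 7 proves Theorem 2.

## 2. Preliminaries

Constants $C$ may depend on $\mu$. Let $dA$ be area divided by $\pi$, let $S(z,z')=(1-z\bar z')^{-1}$, and let $b_a(z)=(z-a)/(1-\bar az)$. For a tuple $a=(a_1,\dots,a_n)$, write $S(a)$ for the matrix $(S(a_i,a_j))$ and put $B_a=\prod b_{a_j}$. Cauchy's formula gives
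$$\det S(a)=\prod_j(1-|a_j|^2)^{-1}\prod_{i<j}|b_{a_i}(a_j)|^2=\prod_j|B_a'(a_j)|.\tag{2}$$

### Standard tools

**Kac–Rice formula** ([AW, Ch. 6], [HKPV, Ch. 2–3]). Let $G$ be a Gaussian analytic function whose covariance matrix $K_G(a)$ is nonsingular at distinct points. Its zeros are almost surely simple. Summing over $n$-tuples of distinct zeros, for measurable $\Psi\ge0$,
$$\mathbb E\sum_a\Psi(a,G)=\int_{\mathbb D^n}\frac{\mathbb E\big[\Psi(a,G)\prod|G'(a_j)|^2\,\big|\,G(a)=0\big]}{\det K_G(a)}\,dA^n.\tag{3}$$
As observed in [PV], $F$ conditioned to vanish at $a$ has the law of $B_aF$. So (2) and (3) give
$$\mathbb E\sum_a\Psi(a,F)=\int_{\mathbb D^n}\mathbb E\Big[\Psi(a,B_aF)\prod|F(a_j)|^2\Big]\det S(a)\,dA^n.\tag{4}$$

**Large deviations** ([DZ, Ch. 4]). The Gaussian family $\sqrt\varepsilon F$ satisfies the LDP with good rate $\|h\|_2^2$, taken to be $\infty$ off $H^2$. An exponentially tight sequence on a Polish space has a subsequence satisfying an LDP with a good rate.

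We use Varadhan's lemma in the following form. Suppose $X_\varepsilon$ has good rate $I$, and $\Phi_\varepsilon(x_\varepsilon)\to\Phi(x)\in[-\infty,\infty)$ whenever $x_\varepsilon\to x$. Suppose also that $\varepsilon\log\mathbb Ee^{p\Phi_\varepsilon(X_\varepsilon)/\varepsilon}$ is bounded above for some $p>1$. Then $\varepsilon\log\mathbb Ee^{\Phi_\varepsilon(X_\varepsilon)/\varepsilon}\to\sup(\Phi-I)$. The tilted laws satisfy the LDP with rate $I-\Phi$, normalized to have infimum zero.

**Borell's inequality** [Bo]. Let $\chi$ be a sequence of independent standard complex Gaussians with $\mathbb P(\chi\in\mathcal A)\ge\frac12$. With probability at least $1-e^{-K^2}$, $\chi$ lies in $\mathcal A+\{c\in\ell^2:|c|\le K\}$.

**Hardy spaces** [Ga]. By Kolmogorov's theorem, the Cauchy transform maps finite measures boundedly into $H^{1/2}$. The nontangential maximal operator maps $H^{1/2}$ boundedly into $L^{1/2}$, and Poisson integrals of $L^2$ functions into $L^2$. Put
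$$\|h\|_0=\int\log(1+|h|)\,dm,\qquad\|h\|_{0,q}=\int\log(1+|h(q\zeta)|)\,dm .$$
Both are subadditive, and for analytic $h$ the second increases with $q$. In the Smirnov class $\mathcal N^+$ we have $\|h\|_{0,q}\le\|h\|_0$, polynomials are $\|\cdot\|_0$-dense, and $\mathcal N^+\cap L^2=H^2$.

### The functions $\psi_t$

The function $s/\phi_t(s)$ is strictly increasing, because $(1-t)(1+s)e^{-s}<1$ for $s>0$. The minimizer $s=s_t(x)$ defining $\psi_t(x)$ solves $x=s/\phi_t(s)$, except that $s_0(x)=0$ for $x\le1$. Hence
$$\psi_t'(x)=(1-t)e^{-s},\qquad \partial_t\psi_t(x)=\int_s^\infty\frac{e^{-\lambda}}{\phi_t(\lambda)}\,d\lambda\quad(t>0).\tag{5}$$
For $t\le1$ we have $x-1\le s\le x$. We record four consequences.

* **(P1)** We have $\inf\ell_t\le\psi_t(x)\le\ell_t(x)$. Thus $\psi_1=0$, and $0\le\psi_t\le\psi_t(0)$ for $t\ge1$. For $t\le1$, $-\pi^2/6\le\psi_t(x)\le-(1-t)e^{-x}$. In particular $0\le L_-\le\pi^2/6$.
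* **(P2)** For $t\le1$, $\psi_t$ is concave and $(1-t)(1-e^{-x})\le\psi_t(x)-\psi_t(0)\le(1-t)x$.
* **(P3)** The maps $a\mapsto\psi_t(|a|^2)$, $t\le1$, are uniformly bounded and uniformly Lipschitz. So $|L_-(y,h)-L_-(y,\tilde h)|\le C\|h-\tilde h\|_0$.
* **(P4)** As $t\downarrow0$, $\psi_t\downarrow\psi_0$ uniformly. So $L_-(0,h)=-\int\psi_0(|h|^2)dm$. Restricting the supremum in $L_-$ to $t\ge t_0$ changes it by at most $\|\psi_{t_0}-\psi_0\|_\infty$. Hence the functions $L_-(\cdot,h)$ are equicontinuous, and $R_\mu$ is continuous on $[0,1]$.

## 3. Mixed moments of the independent series

For a finite positive measure $\nu$ with compact support in $\mathbb D$, put
$$\sigma_\nu(\zeta)=\int\frac{1-|a|^2}{|\zeta-a|^2}\,d\nu(a).$$
Let $\Gamma_t(s)=s\log s-s+\ell_t(s)$. For $0\neq h\in H^2$ and $\nu\ne0$,
$$\int\log|h|^2d\nu\le\int\sigma_\nu\log|h|^2dm,\quad\text{with equality if and only if $h$ is outer.}\tag{6}$$

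**Proposition 4.** *Let $\nu=\sum_{j=1}^d\nu_j\delta_{a_j}$, with distinct $a_j$ and $\nu_j>0$. Let $n_j$ be integers with $\varepsilon n_j\to\nu_j$. For $t>0$,*
$$\varepsilon\log\mathbb E\Big[t^{N_\varepsilon(F)}\prod_j|\sqrt\varepsilon F(a_j)|^{2n_j}\Big]\to\int\Gamma_t(\sigma_\nu)\,dm .$$

*Proof.* Write $\sigma=\sigma_\nu$. For $t=1$, Varadhan's lemma and (6) give the limit
$$\sup_h\Big\{\int\log|h|^2d\nu-\|h\|_2^2\Big\}=\int(\sigma\log\sigma-\sigma)\,dm.$$
The supremum is attained at the outer function with $|h|^2=\sigma$.

Let $\mathbb E^a$ denote expectation under the law of $F$ tilted by $\prod|F(a_j)|^{2n_j}$. It remains to show that
$$\varepsilon\log\mathbb E^at^{N_\varepsilon}\to\int\ell_t(\sigma)\,dm.\tag{7}$$

*Step 1: an exact formula.* First tilt by $\prod|F(a_i)|^2$ for an arbitrary tuple of distinct points. Write $z\cup a$ for the concatenation of two tuples. By (4), Wick's formula and (2), the correlation functions of the zeros under the tilted law are
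$$\frac{\det S(z)\prod_i|B_z(a_i)|^2\operatorname{per}S(z\cup a)}{\operatorname{per}S(a)}
=\frac{\det S(z\cup a)\operatorname{per}S(z\cup a)}{\det S(a)\operatorname{per}S(a)}.$$
Borchardt's identity, used as in [PV], says that $\det S(a)\operatorname{per}S(a)=\det(S(a_i,a_j)^2)$. The ratio is therefore the determinant of a Schur complement of the Bergman kernel $S^2$.

So the tilted zeros are determinantal. Their kernel is the projection onto the orthogonal complement of $V=\operatorname{span}\{S(\cdot,a_i)^2\}$ in the Bergman space. This is a reduced Palm measure, as in [ST].

Let $D=\operatorname{diag}(1,2,\dots)$. In the basis $\sqrt{k+1}\,z^k$, the Toeplitz operator with symbol $1_{r\mathbb D}$ is $e^{-\varepsilon D}$. Write $X_U$ for the compression of an operator $X$ to a subspace $U$. The Fredholm expansion and Jacobi's identity for complementary minors give
$$\mathbb E^at^{N_\varepsilon}=\det\phi_t(\varepsilon D)_{V^\perp}=\det\phi_t(\varepsilon D)\cdot\det\big(\phi_t(\varepsilon D)^{-1}\big)_V.\tag{8}$$

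By continuity, (8) persists when points coalesce. To describe $V$ in that case, identify $H^2$ and the Bergman space with $\ell^2$ through their monomial orthonormal bases. With $\mathbf s_a=(\bar a^k)_{k\ge0}$ and $B=\prod b_{a_j}^{n_j}$,
$$V=D^{1/2}W,\qquad W=\operatorname{span}\{\partial_{\bar a}^{\,i}\mathbf s_a|_{a=a_j}:0\le i<n_j\}=H^2\ominus BH^2 .$$
Both spaces have dimension $\sum n_j=O(1/\varepsilon)$.

*Step 2: $V$ and $W$ are almost invariant under $D$.* Let $U$ be $V$ or $W$. Since $D\mathbf s_a=\partial_{\bar a}(\bar a\,\mathbf s_a)$, the subspace
$$U_p=\{x\in U:Dx,\dots,D^px\in U\}$$
has codimension at most $pd$ in $U$. The operators $((1+\varepsilon D)^{-p})_U$ and $(1+\varepsilon D_U)^{-p}$ agree on $(1+\varepsilon D)^pU_p$. So their difference has rank at most $pd$ and norm at most $2$. By the Stone–Weierstrass theorem,
$$\|\phi(\varepsilon D)_U-\phi(\varepsilon D_U)\|_{\rm tr}=o(1/\varepsilon)\qquad\text{for every }\phi\in C[0,\infty].\tag{9}$$

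For $v=D^{1/2}x$ we have $\langle D^{-1}v,v\rangle/\|v\|^2=\|x\|^2/\langle Dx,x\rangle$. By the min–max principle, $((D^{-1})_V)^{-1}$ has the same eigenvalues as $D_W$. It also agrees with $D_V$ on $V_1$. Hence the eigenvalue counting functions of $D_V$ and $D_W$ differ by at most $d$.

*Step 3: traces.* For $p>0$ and $x=e^{-p\varepsilon}$, the reproducing kernel of $W$ gives
$$\operatorname{tr}(e^{-p\varepsilon D})_W=\frac{x}{1-x}\int\big(1-|B(\sqrt x\zeta)|^2\big)dm .$$
Since $1-|b_a(z)|^2=(1-|z|^2)(1-|a|^2)/|1-\bar az|^2$, we have $|B(\sqrt x\zeta)|^2\to e^{-p\sigma(\zeta)}$ uniformly. Thus
$$\varepsilon\operatorname{tr}\phi(\varepsilon D)_W\to\int\!\!\int_0^{\sigma(\zeta)}\phi(\lambda)\,d\lambda\,dm(\zeta)\tag{10}$$
holds for $\phi(\lambda)=e^{-p\lambda}$. It also holds for $\phi=1$, and hence for all $\phi\in C[0,\infty]$.

The function $\phi_t$ is monotone and bounded away from $0$ and $\infty$. On positive matrices with a fixed positive lower bound, $\log\det$ is Lipschitz in trace norm. So Step 2 gives, up to errors $o(1/\varepsilon)$,
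$$-\log\det\big(\phi_t(\varepsilon D)^{-1}\big)_V\approx\operatorname{tr}\log\phi_t(\varepsilon D_V)\approx\operatorname{tr}\log\phi_t(\varepsilon D_W)\approx\operatorname{tr}\big(\log\phi_t(\varepsilon D)\big)_W .$$
Finally, $\varepsilon\log\det\phi_t(\varepsilon D)\to\ell_t(0)$. Together with (8) and (10), this proves (7). ∎

## 4. Proof of Theorem 3

The pairs $(\sqrt\varepsilon F,\varepsilon N_\varepsilon(F))$ are exponentially tight, by the Gaussian LDP and (1). It suffices to identify the good rate function $\mathcal I$ of an arbitrary subsequential LDP.

This function is invariant under $h\mapsto e^{i\theta}h$. The two marginals give $\mathcal I(h,y)\ge\max\{\|h\|_2^2,R_{\rm iid}(y)\}$, and $R_{\rm iid}$ is superlinear. So for $t>0$ the minimum
$$I_t(h)=\min_{y\ge0}\{\mathcal I(h,y)-y\log t\}$$
is attained, is lower semicontinuous in $h$, and is at least $\frac12\|h\|_2^2-C_t$.

Put $J_t(x)=x-\psi_t(x)=\max_{s\ge0}\{s\log x-\Gamma_t(s)\}$. We claim that
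$$I_t(h)=\int J_t(|h|^2)\,dm\qquad(h\in H^2).\tag{11}$$
By Varadhan's lemma, Proposition 4 and (1), every finitely supported $\nu\ge0$ satisfies
$$\max_h\Big\{\int\log|h|^2d\nu-I_t(h)\Big\}=\int\Gamma_t(\sigma_\nu)\,dm.\tag{12}$$
The maximum is attained, by semicontinuity and the compactness of $H^2$ balls in $\mathrm{Hol}(\mathbb D)$.

*Step 1: the inequality $\ge$ in (11).* For $h=0$, take $\nu=0$. Otherwise, Egorov's theorem gives compact sets $E\subset\mathbb T$ of measure arbitrarily close to $1$ on which $\log|h|$ is bounded and $\log|h(q\zeta)|\to\log|h(\zeta)|$ uniformly as $q\uparrow1$.

For $q$ near $1$, $\log|h|$ is continuous on $qE$. By (12) and weak approximation,
$$I_t(h)\ge\int\log|h|^2d\nu-\int\Gamma_t(\sigma_\nu)\,dm$$
for every finite positive measure $\nu$ on $qE$. Put $s=s_t(|h|^2)1_E$, and let $\nu$ be the image of $s\,dm$ under $\zeta\mapsto q\zeta$. As $q\uparrow1$, $\sigma_\nu\to s$ boundedly almost everywhere. Therefore
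$$I_t(h)\ge\int_EJ_t(|h|^2)\,dm-\Gamma_t(0)\,m(\mathbb T\setminus E).$$
Now let $m(E)\to1$.

*Step 2: polynomials without zeros in $\overline{\mathbb D}$.* Let $\nu\ne0$, and let $h$ be a maximizer in (12). By Step 1, (6) and the definition of $J_t$,
$$\int\Gamma_t(\sigma_\nu)\,dm=\int\log|h|^2d\nu-I_t(h)\le\int\big(\sigma_\nu\log|h|^2-J_t(|h|^2)\big)dm\le\int\Gamma_t(\sigma_\nu)\,dm .$$
Equality holds throughout. So $h$ is outer, $|h|^2=\sigma_\nu/\phi_t(\sigma_\nu)$, and (11) holds at $h$. By phase invariance, (11) holds for every outer function with this modulus.

Let $p$ be a polynomial with no zeros in $\overline{\mathbb D}$. The positive continuous function $s_t(|p|^2)$ is a uniform limit of functions $\sigma_\nu$ with $\nu$ finitely supported. With suitable phases, the corresponding outer functions converge to $p$ in $\mathrm{Hol}(\mathbb D)$, and their boundary moduli converge uniformly. Lower semicontinuity and Step 1 give (11) for $p$.

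*Step 3: inserting zeros.* We show that
$$\mathcal I(b_ah,y)\le\mathcal I(h,y)\quad\text{if }h(a)\ne0.\tag{13}$$
Let $\mathcal U$ be a small neighbourhood of $(b_ah,y)$. By Hurwitz's theorem, there is a disc $\Delta\ni a$ in which every function occurring in $\mathcal U$ has at most one zero.

After shrinking $\Delta$, there are a neighbourhood $\mathcal U_1$ of $(h,y)$ and $c>0$ with the following property. For $z\in\Delta$, $(h_1,y_1)\in\mathcal U_1$ and small $\varepsilon$, we have $(b_zh_1,y_1+\varepsilon)\in\mathcal U$ and $|h_1(z)|\ge c$.

Apply (4) with $n=1$ to the zeros in $\Delta$. It shows that the probability of $\mathcal U$ is at least a positive constant times the probability of $\mathcal U_1$. This proves (13).

A polynomial with simple zeros, none on $\mathbb T$, is a finite Blaschke product times a polynomial as in Step 2. By (13) and Step 1, it satisfies (11). Such polynomials are dense in $H^2$, and $J_t$ is Lipschitz by (5). Lower semicontinuity now gives (11) in general.

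*Step 4: inversion.* Fix $h\in H^2$. By (11),
$$\Lambda_h(\theta):=\int\psi_{e^\theta}(|h|^2)\,dm=\max_{y\geq 0}\{\theta y-\mathcal I(h,y)+\|h\|_2^2\}.$$
So $\Lambda_h$ is convex, and it is differentiable by (5). The maximum must therefore be attained at $y=\Lambda_h'(\theta)$. Thus
$$\mathcal I(h,y)-\|h\|_2^2\ge\Lambda_h^*(y)=L(y,h),$$
with equality on the interval $\Lambda_h'(\mathbb R)$. Equality extends to the endpoints because $\mathcal I$ is lower semicontinuous and $\Lambda_h^*$ is closed and convex. Outside the closed interval both sides are infinite. ∎

Taking $h$ constant shows that $\theta\mapsto\psi_{e^\theta}(x)$ is convex for each $x$. So $\Lambda_h$ is convex for every measurable $h$, with $\Lambda_h(0)=0$ and $\Lambda_h'(0)=\bar y(h):=\int e^{-|h|^2}dm$. Consequently
$$\inf_{y_1\le y}L(y_1,h)=L_-(y,h),\qquad L_-(y,h)=0\ \text{ for }y\ge\bar y(h).\tag{14}$$

## 5. Proof of Theorem 1(a) and (b)

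Let $O=\sum o_jz^j$ be the outer function with $|O|^2=w$ and $O(0)>0$. Let $\mathcal P$ be the closed span of $(\xi_k)_{k<0}$, and let $\omega_k$ be the normalized innovations. The Wold decomposition gives
$$\xi_k=\sum_{j=0}^ko_j\omega_{k-j}+\mathbb E[\xi_k\mid\mathcal P]\qquad(k\ge0).$$
So $f$ has the same zeros as
$$g:=f/O=F+H,\qquad F=\sum_{k\ge0}\omega_kz^k,\quad H=\mathbb E[g\mid\mathcal P],$$
and $F$ and $H$ are independent.

Let $\mathcal W$ be the isometry from $L^2(\mu)$ onto the closed span of all the $\xi_k$ given by $\mathcal W\bar\zeta^k=\xi_k$. For $Y=\mathcal W\bar\varphi$,
$$h_Y(z):=\mathbb E[g(z)\bar Y]=\mathcal C\varphi(z)/O(z),\qquad h_Y\in\mathcal N^+.$$
Choose an orthonormal basis $(\chi_j)$ of $\mathcal P$. Put $v_j=h_{\chi_j}$, and $Tc=\sum c_jv_j$ for $c\in\ell^2$. Then $H=\sum\chi_jv_j$. Decomposing $Y$ along $\mathcal P$ and $(\omega_k)_{k\ge0}$ gives
$$R_\mu(y)=\inf_{u\in H^2,\ c\in\ell^2}\big\{\|u\|_2^2+|c|^2+L_-(y,u+Tc)\big\}.\tag{15}$$

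The laws of $g$ and $F$ may be mutually singular. We therefore approximate $H$ by a Gaussian polynomial.

**Lemma 5.** *Given $\delta,K>0$, there are polynomials $p_1,\dots,p_k$ such that $\tilde Tc=\sum_{j\le k}c_jp_j$ and $\tilde H=\sum_{j\le k}\chi_jp_j$ satisfy:*

1. *$\|Tc-\tilde Tc\|_0\le\delta$ whenever $|c|\le K$;*
2. *for small $\varepsilon$ and $q=e^{-\varepsilon/4}$, $\ \mathbb P\big(\|\sqrt\varepsilon(H-\tilde H)\|_{0,q}>2\delta\big)\le e^{-K^2/\varepsilon}$.*

*Proof.* We first show that $\|Tc^n\|_0\to0$ whenever $c^n\to0$ weakly. We have $Tc^n=\mathcal C\varphi_n/O$, where $\varphi_n\to0$ weakly in the closed span of $\{\bar\zeta^j:j\ge1\}$ in $L^2(\mu)$. So $\bar O\varphi_n$ tends weakly to $0$ in $L^2(m)$ and has only negative frequencies.

For a polynomial $p$ and a compact $m$-null set $E$, write
$$\varphi_n\mu=p\,\bar O\varphi_n\,m+1_E\,\varphi_n\,\mu_s+\tau_n .$$
The Cauchy transform of the first term is a polynomial of bounded degree whose coefficients tend to $0$. That of the second tends to $0$ pointwise on $\mathbb T\setminus E$. The total variation of $\tau_n$ is at most
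$$\|\varphi_n\|\big(\|O-p\|_2+\mu_s(\mathbb T\setminus E)^{1/2}\big),$$
which can be made uniformly small. By Kolmogorov's theorem, $\mathcal C\varphi_n\to0$ in measure. Moreover
$$\log(1+|\mathcal C\varphi_n/O|)\le\log(1+|\mathcal C\varphi_n|)+\log(1+w^{-1/2}),\tag{16}$$
and the right side is uniformly integrable. Hence $\|Tc^n\|_0\to0$.

It follows that for some $k$ we have $\|Tc\|_0\le\delta/2$ whenever $|c|\le K$ and $c_1=\dots=c_k=0$. Choose polynomials with $\sum_{j\le k}\|K(v_j-p_j)\|_0\le\delta/2$. This gives part 1.

Let $P[\mu]$ be the Poisson integral of $\mu$. Since $\mathbb E|f(z)|^2=P[\mu](z)/(1-|z|^2)$,
$$1+(1-|z|^2)\,\mathbb E|H(z)|^2=P[\mu](z)/|O(z)|^2.$$
Jensen's inequality gives
$$\mathbb E\int\log\big(1+(1-q^2)|H(q\zeta)|^2\big)dm\le\int\log P[\mu](q\zeta)\,dm-\int\log w\,dm .$$
The right side tends to $0$. Indeed, $P[\mu](q\zeta)\to w$ almost everywhere, $\log^+P[\mu](q\zeta)$ is uniformly integrable, and Fatou's lemma applies to $\log^-$.

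Hence $\|\sqrt\varepsilon(H-\tilde H)\|_{0,q}\to0$ in probability. For small $\varepsilon$ it is at most $\delta$ with probability at least $\frac12$. By part 1, shifting $\chi$ by a vector of norm at most $K/\sqrt\varepsilon$ changes it by at most $\delta$. Borell's inequality gives part 2. ∎

The next lemma uses sampling at roots of unity, as in [BNPS].

**Lemma 6.** *Given $\beta,K>0$, there is $\eta\in(0,1)$ with the following property. For all deterministic $v\in\mathrm{Hol}(\mathbb D)$, all $s\in[\frac12,2]$ and all $\varepsilon>0$,*
$$\mathbb P\Big(\int\log^+\frac{\eta}{\sqrt\varepsilon\,|(F+v)(e^{-s\varepsilon/2}\zeta)|}\,dm>\beta\Big)\le e^{-K^2/\varepsilon}.$$

*Proof.* Let $M=2K^2/\beta$, $n=\lceil M/\varepsilon\rceil$ and $x=e^{-s\varepsilon}$. Consider $\sqrt\varepsilon F$ at $n$ equally spaced points of the circle $|z|^2=x$. Its covariance matrix is circulant, with eigenvalues
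$$\frac{\varepsilon nx^j}{1-x^n}\ge\gamma:=Me^{-2M},\qquad0\le j<n .$$
So this vector has the law of a vector of independent complex Gaussians of variance $\gamma$ plus an independent vector.

If $Z$ is complex Gaussian with variance $\gamma$ and any mean, its density is at most $1/(\pi\gamma)$. Thus $\mathbb E\max(1,\eta/|Z|)\le1+\eta^2/\gamma$.

Let $X$ be the integral in the statement. Jensen's inequality over rotations of the $n$ points gives $\mathbb Ee^{nX}\le e^{n\eta^2/\gamma}$. Take $\eta^2\le\beta\gamma/2$ and apply Markov's inequality. ∎

**Comparison of zero counts.** Fix $\alpha\in(0,\frac12)$ and $K\ge2$. Take $\eta$ from Lemma 6 with $\beta=\alpha^2/8$. Apply Lemma 5 with $\delta=\eta\alpha^2/16$, and put $\tilde g=F+\tilde H$. Let
$$U_s(g)=\int\log|g(e^{-s\varepsilon/2}\zeta)|\,dm.$$
For nonzero complex $a,b$,
$$\log|a|-\log|b|\le\eta^{-1}\log(1+|a-b|)+\log^+(\eta/|b|).$$
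Apply this to $\sqrt\varepsilon g$ and $\sqrt\varepsilon\tilde g$ in both orders, using Lemma 6 conditionally on $\chi$. Outside an event of probability at most $7e^{-K^2/\varepsilon}$,
$$|U_s(g)-U_s(\tilde g)|\le\alpha^2/4\qquad\text{for }s=1-\alpha,\ 1,\ 1+\alpha .$$
Jensen's formula reads $U_a-U_b=\frac12\int_a^b\varepsilon N_{s\varepsilon}\,ds$, and $N_{s\varepsilon}$ decreases in $s$. So outside the same event,
$$\varepsilon N_{(1+\alpha)\varepsilon}(\tilde g)-\alpha\le\varepsilon N_\varepsilon(g)\le\varepsilon N_{(1-\alpha)\varepsilon}(\tilde g)+\alpha.\tag{17}$$

**Tails for $\tilde g$.** With respect to the law of $F$, the law of $\tilde g$ has density proportional to $\exp\langle Xh,h\rangle$, where $X=1-(1+\tilde T\tilde T^*)^{-1}$. This quadratic form involves only finitely many Taylor coefficients. Since $\|X\|<1$, the density lies in $L^p$ for some $p>1$.

By Theorem 3 and Varadhan's lemma, $(\sqrt\varepsilon\tilde g,\varepsilon N_\varepsilon(\tilde g))$ satisfies the LDP with rate
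$$\langle(1+\tilde T\tilde T^*)^{-1}h,h\rangle+L(y,h)=\min\{\|u\|_2^2+|c|^2:h=u+\tilde Tc\}+L(y,h).$$

For $y>1$, (P1) gives $L(y,h)\ge L(y,0)=R_{\rm iid}(y)$. So the upper tail of $\varepsilon N_\varepsilon(\tilde g)$ has rate $R_{\rm iid}$.

By (14) and (P4), the lower tail at $y>0$ has rate $\tilde R(y)$, given by (15) with $\tilde T$ in place of $T$. Both infima are at most $\pi^2/6$, so both may be restricted to $|c|\le K$. Then (P3) and Lemma 5 give $|\tilde R-R_\mu|\le C\delta$.

**Conclusion.** Fix $y$, and take $K^2>2R_{\rm iid}(2y+1)+4$. Then the exceptional event in (17) is negligible compared with the tail probabilities being estimated. Apply the tail asymptotics for $\tilde g$ on both sides of (17), and let $\alpha\to0$. Since $R_\mu$ and $R_{\rm iid}$ are continuous, the limits in (a) and (b) follow.

Suppose that $R_\mu(y)=0$ for some $y<1$. Then there are $\varphi_n\to0$ in $L^2(\mu)$ with $L_-(y,\mathcal C\varphi_n/O)\to0$. Kolmogorov's theorem and (16) give $\|\mathcal C\varphi_n/O\|_0\to0$. By (P3) this forces $R_{\rm iid}(y)=0$, which is false. So $R_\mu(y)>0$.

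The almost sure statement follows from the Borel–Cantelli lemma along $\varepsilon=1/n$ and the monotonicity of $N_\varepsilon$. ∎

## 6. The hole probability

Theorem 1(b) and the continuity of $R_\mu$ give
$$\limsup\varepsilon\log\mathbb P(N_\varepsilon(g)=0)\le-R_\mu(0).$$
For the lower bound we must remove the last $o(1/\varepsilon)$ zeros at negligible cost. For $F$, zeros can be inserted and deleted by Blaschke factors [PV, HoS]. Stationarity gives a one-sided substitute.

**Lemma 7 (deletion inequality).** *For every $n\geq1$,*
$$\mathbb P(N_\varepsilon(g)=n)\le\frac1{n!}\,\mathbb E\Big[1_{\{N_\varepsilon(g)=0\}}\int_{(r\mathbb D)^n}\det S(a)\prod_j|g(a_j)|^2\,dA^n\Big].$$

*Proof.* Fix distinct $a_1,\dots,a_n$, and put $B=B_a$ and $k_z(\zeta)=\zeta/(\zeta-z)$. Then $f(z)=\mathcal Wk_z$. Since $|B|=1$ on $\mathbb T$, the function $f_B(z)=\mathcal W(\bar Bk_z)$ has the same law as $f$.

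By partial fractions in $\zeta$, the function $k_z(\zeta)\big(1/B(z)-1/B(\zeta)\big)$ is a linear combination of the $k_{a_j}$. So conditionally on $f(a)=0$ we have $f=Bf_B$.

Let $\Sigma$ be the conditional covariance matrix of $(f(a_j))_j$ given $f_B$. Take $\varphi\in\operatorname{span}\{k_{a_j}\}$, and let $P_+$ be the Riesz projection. With the infimum over polynomials $p$,
$$\operatorname{Var}(\mathcal W\varphi\mid f_B)=\inf_p\int|B\varphi-\bar p|^2d\mu\ge\inf_p\int|\bar OB\varphi-\overline{Op}|^2dm\ge\|P_+(\bar O\,\bar\zeta B\varphi)\|_2^2 .$$
The functions $\bar\zeta Bk_{a_j}=B/(\zeta-a_j)$ form a basis of $H^2\ominus BH^2$ with Gram determinant $\det S(a)$. The map $x\mapsto P_+(\bar Ox)$ preserves this space. It has eigenvectors $S(\cdot,a_j)$ with eigenvalues $\overline{O(a_j)}$. Hence
$$\det\Sigma\ge\det S(a)\prod_j|O(a_j)|^2 .$$

The conditional density of $f(a)$ given $f_B$ is at most $1/(\pi^n\det\Sigma)$. Bayes' formula therefore gives, for measurable $\Phi\ge0$,
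$$\frac{\mathbb E[\Phi(f/B)\mid f(a)=0]}{\det K_f(a)}\le\frac{\mathbb E\,\Phi(f)}{\det S(a)\prod|O(a_j)|^2}.$$
Take $\Phi(h)=1_{\{N_\varepsilon(h)=0\}}\prod|h(a_j)|^2$. By (2), when $f(a)=0$ we have
$$\prod|f'(a_j)|^2=(\det S(a))^2\prod|(f/B)(a_j)|^2.$$
Now apply (3), with $\Psi$ the indicator of $\{a\in(r\mathbb D)^n,\ N_\varepsilon(f)=n\}$. ∎

For $0<t<1$, Lemma 7 gives
$$\mathbb E\,t^{N_\varepsilon(g)}\le\mathbb E\big[1_{\{N_\varepsilon(g)=0\}}Y_t\big],\qquad Y_t=\sum_{n\ge0}\frac{t^n}{n!}\int_{(r\mathbb D)^n}\det S(a)\prod|g(a_j)|^2dA^n.\tag{18}$$

**Lemma 8.** *If $\log w\in L^2(m)$, then for every $p>1$,*
$$\lim_{t\downarrow0}\limsup_{\varepsilon\to0}\varepsilon\log\mathbb EY_t^p=0.$$

*Proof.* For $j\ge0$, divide $\{2^{-j-1}<1-|z|\le2^{-j}\}$ into $2^j$ congruent sectors $Q$, and put $l_Q=2^{-j}$. All sums below run over the boxes that meet $r\mathbb D$. These satisfy $l_Q\ge\varepsilon/C$.

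The boxes have pseudohyperbolic diameter at most some $\vartheta<1$. Let $\phi^*$ be the nontangential maximal function of $\phi\geq0$, with a fixed large aperture. Then
$$\sum_{l_Q=l}\sup_Q\phi\le\frac1l\int\phi^*\,dm.\tag{19}$$

By Fischer's inequality, $\det S(a)$ is at most the product of the determinants formed from the points in each box. For $n$ points in $Q$, (2) bounds that determinant by $(C/l_Q)^n\vartheta^{n(n-1)}$. Put
$$x_Q=t\,l_Q\sup_Q|g|^2,\qquad\kappa(x)=\log(1+x)+\log^2(1+x).$$
Then
$$\log Y_t\le\sum_Q\log\sum_{n\ge0}\frac{(Cx_Q)^n\vartheta^{n(n-1)}}{n!}\le C\sum_Q\kappa(x_Q).$$
We have $\kappa(ab)\le2\kappa(a)+2\kappa(b)$ and $\kappa(a)\le Ca^{1/4}$. Since $g=f/O$, (19) yields
$$\log Y_t\le Ct^{1/8}\,\Theta(f)+\frac C\varepsilon\int\kappa(\sqrt t\,e^{G})\,dm,\qquad\Theta(f)=\sum_Ql_Q^{1/4}\sup_Q|f|^{1/2}.$$
Here $G=|P[\log w]|^*$ lies in $L^2$. So the integral tends to $0$ as $t\downarrow0$, by dominated convergence.

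It remains to bound $\Theta(f)$. Choose a point $z_Q$ in each box. The sub-mean value property and Harnack's inequality give
$$l_Q\,\mathbb E\sup_Q|f|^2\le CP[\mu](z_Q),\qquad\sum_{l_Q=l}P[\mu](z_Q)\le C/l.$$
Using $x^{1/4}\le1+x$, we get $\mathbb E\Theta(f)\le C/\varepsilon$.

Next, (19), the maximal theorem in $H^{1/2}$ and Kolmogorov's theorem give $\Theta(\mathcal C\varphi)\le C\varepsilon^{-3/4}\|\varphi\|^{1/2}$. Since $\Theta$ is subadditive, Borell's inequality gives
$$\mathbb P\big(\varepsilon\Theta(f)>C(1+\sqrt K)\big)\le e^{-K^2/\varepsilon}\qquad\text{for all }K>0 .$$
Integrating this tail,
$$\limsup\varepsilon\log\mathbb Ee^{b\Theta(f)}\le\sup_{K\geq0}\{bC(1+\sqrt K)-K^2\}.$$
The right side tends to $0$ as $b\downarrow0$. Take $b=Cpt^{1/8}$. Since $Y_t\ge1$, the lemma follows. ∎

*Proof of Theorem 1(c).* For $0<t<1$ we have $\mathbb Et^{N_\varepsilon}\ge t^{y/\varepsilon}\,\mathbb P(\varepsilon N_\varepsilon\le y)$. Use part (b) and let $y\downarrow0$ to get
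$$\liminf\varepsilon\log\mathbb Et^{N_\varepsilon}\ge-R_\mu(0).$$
By (18) and Hölder's inequality,
$$\mathbb Et^{N_\varepsilon}\le\mathbb P(N_\varepsilon=0)^{1-1/p}\,(\mathbb EY_t^p)^{1/p}.$$
Let $\varepsilon\to0$, then $t\downarrow0$ using Lemma 8, and then $p\to\infty$. This gives $\liminf\varepsilon\log\mathbb P(N_\varepsilon=0)\ge-R_\mu(0)$. The formula for $R_\mu(0)$ comes from (P4). ∎

## 7. Proof of Theorem 2

We need a form of the classical relation between the angle and the weighted norm of the Riesz projection [HS]:
$$\sup_{\|Y\|=1}\int|h_Y|^2dm=\frac1{1-\rho^2}\in[1,\infty].\tag{20}$$
To prove it, note that the Taylor coefficients $g_k$ of $g$ have the same linear span as $(\xi_k)_{k\ge0}$. For a finite sum $X=\sum c_kg_k$, the component orthogonal to $\mathcal P$ is $\sum c_k\omega_k$. Hence
$$\frac1{1-\rho^2}=\sup_{|c|=1}\mathbb E|X|^2=\sup_{|c|=1}\sup_{\|Y\|=1}\Big|\sum c_k\,\mathbb E[g_k\bar Y]\Big|^2=\sup_{\|Y\|=1}\|h_Y\|_{H^2}^2 .$$
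This is (20), because $h_Y\in\mathcal N^+$.

Recall that $R_\mu(y)=\inf_Y\{\|Y\|^2+L_-(y,h_Y)\}$. The choice $Y=0$ gives $R_\mu\le R_{\rm iid}$ on $[0,1]$.

**Part (a).** Let $t\in[0,1)$ solve $y=t\log t/(t-1)$. This $t$ increases with $y$ and is the unique maximizer defining $R_{\rm iid}(y)$. For $y=0$ we read $t=0$ and $y\log t=0$. Thus $y\ge y_c$ if and only if $t\ge\rho^2$.

Suppose $t\ge\rho^2$. By (P2) and (20), every $Y$ satisfies
$$\|Y\|^2+L_-(y,h_Y)\ge\|Y\|^2+R_{\rm iid}(y)-(1-t)\int|h_Y|^2dm\ge R_{\rm iid}(y).$$

Suppose $t<\rho^2$. By (20) there are $t_1\in(t,1)$ and a unit vector $Y$ with $(1-t_1)\int|h_Y|^2dm>1$. There is also $c>0$ such that
$$y\log\tau-\psi_\tau(0)\le R_{\rm iid}(y)-c\qquad\text{for }\tau\in[t_1,1].$$
Treating $\tau\le t_1$ and $\tau\ge t_1$ separately, (P2) gives
$$L_-(y,\delta h_Y)\le R_{\rm iid}(y)-\min\Big\{c,\ (1-t_1)\int\big(1-e^{-\delta^2|h_Y|^2}\big)dm\Big\}.$$
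By Fatou's lemma, the minimum exceeds $\delta^2$ for small $\delta>0$. So $R_\mu(y)<R_{\rm iid}(y)$.

**Part (b).** The statement about the upper bound follows from (a), since $\rho=0$ means independence. The lower bound is immediate for $\rho\in\{0,1\}$. For $0<\rho<1$, (20) and the concavity of $\psi_0$ give
$$R_\mu(0)\ge\min_{x\ge0}\{(1-\rho^2)x-\psi_0(x)\}.\tag{21}$$
By (5), the minimum occurs where $e^{-s}=1-\rho^2$ and $x=s/\rho^2$. By Euler's reflection formula, its value is
$$\log\rho^2\,\log(1-\rho^2)+\mathrm{Li}_2(1-\rho^2)=\frac{\pi^2}6-\mathrm{Li}_2(\rho^2).$$
For the covariance $\rho^{|j-k|}$, the maximal correlation is $\rho$ and
$$g=(1-\rho^2)^{-1/2}\xi_0+\sum_{k\ge1}\omega_kz^k.$$
So $h_{\xi_0}$ is the constant $(1-\rho^2)^{-1/2}$, and a multiple of $\xi_0$ gives equality in (21).

**Part (c).** By the Fejér–Riesz theorem, $O$ is a polynomial, of degree $n$ say. The largest order of its zeros on $\mathbb T$ is $k$. Therefore, for $0<\delta\le 1$,
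$$1-\bar y(\delta/O)\asymp\int\min(1,\delta^2/w)\,dm\asymp\delta^{1/k}.$$
We have $h_{\omega_{-n}}=o_n/O$. So for $y$ near $1$, a multiple $Y$ of $\omega_{-n}$ with $\|Y\|\le C(1-y)^k$ achieves $\bar y(h_Y)\le y$. By (14), $R_\mu(y)\le C(1-y)^{2k}$.

Conversely, $O\cdot Tc$ is a polynomial of degree less than $n$, bounded on $\mathbb T$ by $C|c|$. So $h=u+Tc$ satisfies
$$1-\bar y(h)\le2\|u\|_2^2+C|c|^{1/k}.$$
If $1-\bar y(h)\ge(1-y)/2$, this forces $\|u\|_2^2+|c|^2\ge(1-y)^{2k}/C$. Otherwise $\bar y(h)-y\ge(1-y)/2$, and (P1) with $t=y/\bar y(h)$ gives
$$L_-(y,h)\ge y\log\frac y{\bar y(h)}+\bar y(h)-y\ge\frac{(\bar y(h)-y)^2}2\ge\frac{(1-y)^2}8 .$$
In both cases the expression in (15) is at least $(1-y)^{2k}/C$. ∎
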